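\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\blacksquare$\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\LRS}{\mathbf{LRS}}
\newcommand{\Shv}{\mathbf{Shv}}
\newcommand{\Map}{\mathrm{Map}}

\begin{document}

\title{Derived differential manifolds through localization at points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of Borisov and Noel, which describes
Spivak's derived manifolds of finite type by their simplicial $C^\infty$-rings of global
functions. It rests on the fact that localizing a $C^\infty$-ring at a real point is both
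exact and surjective. It needs no simplicial localization of ringed spaces, and no
comparison of smooth pushouts with derived tensor products.
\end{abstract}

\tableofcontents

\section{Introduction}

\underline{The aim} of this note is a short proof of the main theorem of \cite{BN11}. That
theorem says that the derived manifolds of finite type of \cite{Sp10}, together with their
mapping spaces, can be recovered from their simplicial $C^\infty$-rings of global
functions, and it says which rings occur. It is Theorem \ref{Main} below.

As for ordinary $C^\infty$-rings, the task is to produce a spectrum, right adjoint to global
sections. The difficulty is that its structure sheaf must have a homotopical universal
property among $C^\infty$-rings, and at the same time computable homotopy groups.

\bigskip

\underline{The method} is to check both requirements on stalks only. Let $x$ be a real point
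of a simplicial $C^\infty$-ring $A$, and let $A_x$ be the ordinary ring of fractions whose
denominators do not vanish at $x$. A bump function shows that $A\to A_x$ is surjective, so
$A_x$ is again a simplicial $C^\infty$-ring. Localization at $x$ is thus a pushout of
$C^\infty$-rings, and preserves cofibrations. It is also a formation of fractions, and
preserves weak equivalences. These two remarks give the homotopical universal property of
$A_x$ in a few lines, and the adjunction follows directly in Spivak's category. Partitions of
unity then show that it restricts to an equivalence.

We quote only general results: Quillen's model structure, rectification of homotopy
algebras, the formal properties of homotopy sheaves, and acyclicity of fine sheaves. From
\cite{BN11} we take definitions and no propositions.

\bigskip

\underline{The order} is as follows. Section \ref{Classical} proves the classical facts that
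we need. Section \ref{Simplicial} contains the main step (Propositions \ref{Key} and
\ref{Adjunction}) and the resulting equivalence of categories. Section \ref{Manifolds}
matches the local models on the two sides.

\bigskip

Several proofs precede this one. In \cite{BN11} structure sheaves are rectified and
replaced by degreewise soft ones, and Spivak's mapping spaces are compared with hammock
localizations through calculi of fractions. None of these steps occurs here. The closest
works are those of Nuiten (\cite{Nu18}, section 5.1), Carchedi and Steffens (\cite{CS19},
for finitely presented rings) and Steffens (\cite{St23}, for Lindel\"of spectra). They too
construct a derived adjunction, and \cite{Nu18}, \cite{St23} treat more general rings than we
do. They work with derived localizations $A\{a^{-1}\}$ at single elements, which are not
rings of fractions and whose homotopy groups have to be computed. For this \cite{CS19} and
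\cite{St23} compare homotopy pushouts of $C^\infty$-rings with derived tensor products
(unramifiedness), while \cite{Nu18} passes to differential graded $C^\infty$-rings. Our
simplification is that this computation can be left out altogether.

The remaining ingredients are known. The use of the adjunction, and the material of Section
\ref{Classical}, go back to \cite{Du81}, \cite{MR91} and \cite{Jo19}, and surjectivity of
localization at a point is also used in \cite{BN11}. Proposition \ref{Key} adapts the usual
argument for flat base change in a model category. Proposition \ref{Descent} is a standard
Postnikov tower argument. The explicit local model in Proposition \ref{Models} appears in
\cite{Bo12}.


\section{$C^\infty$-rings and their modules}\label{Classical}

Write $\mathcal C^\infty$ for the category of the spaces $\R^n$, $n\geq0$, and smooth maps.
A \underline{$C^\infty$-ring} is a functor from $\mathcal C^\infty$ to sets that preserves
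finite products; we identify it with its value on $\R$. The ring $C^\infty(\R^n)$ is free on
$n$ generators, and the quotient of a $C^\infty$-ring by any ideal is a $C^\infty$-ring
(\cite{MR91}, chapter I). A \underline{local} $C^\infty$-ring is always required to have
residue field $\R$. Modules are modules over the underlying commutative ring.

A \underline{point} of a $C^\infty$-ring $R$ is a morphism $x:R\to\R$, written
$r\mapsto r(x)$. The points form a space $Sp(R)$, with the sets $\{r\neq0\}$ as a basis. If
$R=C^\infty(\R^N)/I$, this is the zero set of $I$, a closed subspace of $\R^N$. For an
$R$-module $M$ put
\[S_x:=\{s\in R\mid s(x)\neq0\},\qquad M_x:=S_x^{-1}M,\]
with fractions formed as in commutative algebra.

\begin{proposition}\label{Fractions}
The map $M\to M_x$ is surjective. Consequently, for any morphism of $C^\infty$-rings
$R\to B$, the ring $B_x$ is the universal $C^\infty$-ring under $B$ in which $S_x$ is
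invertible.
\end{proposition}
\begin{proof}
Let $s\in S_x$. Choose $g,\rho\in C^\infty(\R)$ such that $g(t)=1/t$ on the support of
$\rho$ and $\rho(s(x))=1$. Then $\rho(s)(sg(s)-1)=0$ and $\rho(s)\in S_x$, so $1/s=g(s)$ in
$R_x$. This proves surjectivity. Hence $B_x$ is a quotient of $B$ by an ideal, so it is a
$C^\infty$-ring, and a ring homomorphism out of it is a $C^\infty$-morphism whenever its
composite with $B\to B_x$ is one.
\end{proof}

For $U\subseteq Sp(R)$ open put $S_U:=\bigcap_{x\in U}S_x$, so that
$S_x=\bigcup_{U\ni x}S_U$. The sheaf $\widetilde M$ associated to $U\mapsto S_U^{-1}M$
therefore has stalks $M_x$. We put $\widehat M:=\Gamma(Sp(R),\widetilde M)$ and, following
\cite{Jo19}, call $M$ \underline{complete} if $M\to\widehat M$ is bijective.

The terminology of \cite{BN11} is different. A family in $M$ is locally finite if near each
point all but finitely many members have zero germs; it then has a sum in $\widehat M$. The
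module is \underline{germ determined and locally complete} if every such sum has exactly one
preimage in $M$. A finitely generated $R$ is \underline{germ determined} if
$R\to\widehat R$ is injective.

\begin{proposition}\label{Fine}
Let $R$ be finitely generated.
\begin{itemize}
\item[1.] $H^p(U,\widetilde M)=0$ for all $p>0$ and all open $U$. The functor
$M\mapsto\widehat M$ is exact, and $R\to\widehat R$ is surjective.
\item[2.] $M$ is complete if and only if it is germ determined and locally complete. The ring
$R$ is complete if and only if it is germ determined.
\end{itemize}
\end{proposition}
\begin{proof}
Write $R=P/I$ with $P=C^\infty(\R^N)$. As a $P$-module, $M$ has the same localizations at
points of $Sp(R)$, and zero localizations elsewhere. So the sheaf it defines on $\R^N$ is the
direct image of $\widetilde M$, and $\widehat M$ is the same over $P$ as over $R$. Now
$\widetilde P$ is the sheaf of smooth functions, and sheaves of modules over it are fine,
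hence acyclic, on every open set. Since $M\mapsto\widetilde M$ is exact, so is
$M\mapsto\widehat M$. In particular $P=\widehat P$ maps onto $\widehat R$. This proves the
first part and the last assertion.

It remains to see that every $\sigma\in\widehat M$ is a locally finite sum. By Proposition
\ref{Fractions} there are $t_i\in M$ and a locally finite partition of unity
$\{\rho_i\}\subseteq P$ such that $\sigma=t_i$ near the support of $\rho_i$. Then
$\sigma=\sum\rho_it_i$.
\end{proof}

Let $X$ be a Hausdorff space with a sheaf $\cO$ of $C^\infty$-rings whose stalks are local.
The residue fields define a map $X\to Sp(\Gamma(X,\cO))$. It is continuous, because a section
has nonzero value exactly on the open set where its germ is invertible. We say that $(X,\cO)$
\underline{has bump functions} if for each open $U$ and each $x\in U$ there is
$\rho\in\Gamma(X,\cO)$ with $\rho(x)\neq0$ and with support in $U$.

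This property passes to open subsets. It holds whenever $(X,\cO)$ is locally of the form
$(Sp(R),\widetilde R)$ with $R$ finitely generated: take the image of a compactly supported
bump function on $\R^N$ and extend it by zero, compact sets being closed in $X$. We call
$(X,\cO)$ a \underline{$C^\infty$-space} if it has bump functions and $\Gamma(X,\cO)$ is
finitely generated.

\begin{proposition}\label{Spaces}
Let $(X,\cO)$ be a $C^\infty$-space and $R=\Gamma(X,\cO)$. Then $X\to Sp(R)$ is a
homeomorphism, and $\widetilde{\Gamma(X,F)}\to F$ is an isomorphism for every sheaf $F$ of
$\cO$-modules.
\end{proposition}
\begin{proof}
The sets $\{\rho\neq0\}$ form a basis of the Hausdorff space $X$, so $X$ is a subspace of
$Sp(R)$. Let $p\in Sp(R)$, and let $r_1,\ldots,r_N$ generate $R$. The element
$\sum(r_i-r_i(p))^2$ vanishes at $p$, so it is not invertible, so it vanishes at some
$x\in X$. Then $x$ and $p$ agree on generators, and $x=p$.

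Let $x\in U$, with bump function $\rho$. For $t\in\Gamma(U,F)$ the section $\rho t$ extends
by zero to $X$, and $\rho t/\rho\in\Gamma(X,F)_x$ maps to the germ of $t$. If a global section
$t$ vanishes on $U$, then $\rho t=0$. Thus $\Gamma(X,F)_x\to F_x$ is bijective.
\end{proof}


\section{Simplicial $C^\infty$-rings and their spectra}\label{Simplicial}

Simplicial $C^\infty$-rings form a simplicial model category, in which weak equivalences and
fibrations are detected on underlying simplicial sets (\cite{Qu67}, II.4). The associated
$\infty$-category is equivalent to that of product preserving functors from
$\mathcal C^\infty$ to spaces (\cite{Ba02}, \cite{Be06}, \cite{Lu09} section 5.5.9), which are
the lax rings of \cite{Sp10}. We identify the two. All mapping spaces are derived ones, and we
do not distinguish between weak equivalences of simplicial categories and equivalences of
$\infty$-categories (\cite{Lu09}, theorem 2.2.5.1).

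As in \cite{BN11}, $s\mathcal L$ is the full subcategory of those $A$ for which $\pi_0A$ is
finitely generated. Such an $A$ is \underline{geometric} if $\pi_0A$ is germ determined and
the modules $\pi_kA$, $k\geq1$, are germ determined and locally complete. By Proposition
\ref{Fine} this says that $\pi_kA$ is complete for all $k\geq0$. Geometric rings form the full
subcategory $s\mathcal G\subset s\mathcal L$.

\subsection{Localization at a point}

Let $A$ be a simplicial $C^\infty$-ring and $x$ a point of $\pi_0A$, hence also of $A_0$. If
$B$ is a simplicial $C^\infty$-ring under $A$, then each $B_k$ is an $A_0$-algebra, and all
faces and degeneracies are $A_0$-linear. So we can invert $S_x\subset A_0$ in each degree. By
Proposition \ref{Fractions} the result $B_x$ is a simplicial $C^\infty$-ring, and
\begin{equation}\label{Two}
B_x=A_x\sqcup_AB,\qquad\qquad\pi_k(B_x)=(\pi_kB)_x.
\end{equation}
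The first formula is an ordinary pushout of simplicial $C^\infty$-rings. It shows that
$B\mapsto B_x$ preserves cofibrations and pushouts. The second is exactness of fractions,
applied to the Moore complex. It shows that $B\mapsto B_x$ preserves weak equivalences. We
write $\sqcup^h$ for homotopy pushouts.

\begin{proposition}\label{Key}
Let $A\to B$ be a morphism that makes $S_x$ invertible in $\pi_0B$. Then
$B\to B\sqcup^h_AA_x$ is a weak equivalence.
\end{proposition}
\begin{proof}
By (\ref{Two}), cofibrant replacement of $A$ does not change the homotopy type of $A\to A_x$.
So we may assume that $A\to B$ is an actual homomorphism between cofibrant objects. Factor
$A\to A_x$ as a cofibration $A\to A'$ followed by a weak equivalence $A'\to A_x$. The homotopy
pushout is then $D:=B\sqcup_AA'$.

Localize at $x$. The map $A_x\to A'_x$ is a cofibration, and it is a section of the weak
equivalence $A'_x\to(A_x)_x=A_x$. So it is a trivial cofibration, and so is its pushout
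$B_x\to D_x$. Finally, $S_x$ is invertible in $\pi_0B$, and therefore in $\pi_0D$. By
(\ref{Two}) the maps $B\to B_x$ and $D\to D_x$ are weak equivalences, and hence so is $B\to D$.
\end{proof}

\subsection{Spectrum and global sections}

For a space $X$ let $\Shv(X)$ be the $\infty$-category of \underline{homotopy sheaves} of
simplicial $C^\infty$-rings, that is, of presheaves satisfying descent for hypercovers. We use
its standard properties (\cite{Sp10}, section 6; \cite{Lu09}, section 6.5).
\begin{itemize}
\item Every presheaf has an associated homotopy sheaf with the same stalks, and equivalences
of homotopy sheaves are detected on stalks.
\item A continuous map $\phi$ gives an adjunction $\phi^*\dashv\phi_*$, compatible with
composition. In particular, forming the constant sheaf $\underline A$ is left adjoint to
$\Gamma$, stalks preserve homotopy colimits, and $(\phi^*\cO)_y\simeq\cO_{\phi(y)}$.
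\end{itemize}
We write $\pi_k\cO$ for the sheaf associated to $U\mapsto\pi_k\Gamma(U,\cO)$.

An object of \underline{Spivak's category $\LRS$} is a pair $\cX=(X,\cO_X)$, where $X$ is a
compactly generated Hausdorff space, $\cO_X\in\Shv(X)$, and $\pi_0\cO_X$ has local stalks. The
mapping spaces are
\begin{equation}\label{Maps}
\Map(\cY,\cX)=\coprod_{\phi:Y\to X}\Map_{\Shv(Y)}(\phi^*\cO_X,\cO_Y).
\end{equation}
This is definition 6.3 of \cite{Sp10}. Locality of morphisms is automatic, because all residue
fields are $\R$ (compare \cite{CS19}, remark 4.22). Global sections give a contravariant
functor $\Gamma\cX:=\Gamma(X,\cO_X)$.

\smallskip

Let $A\in s\mathcal L$. Its \underline{spectrum} $\Sp A$, defined as in \cite{BN11}, is the
space $Sp(\pi_0A)$ with the homotopy sheaf $\cO_A$ associated to $U\mapsto A\{S_U^{-1}\}$. Here
$S_U\subset A_0$ consists of the elements that vanish nowhere on $U$, and braces mean that
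they are universally inverted among $C^\infty$-rings, in each degree. We need to know only the
stalks of this presheaf. Since $S_x=\bigcup_{U\ni x}S_U$, Proposition \ref{Fractions} and
(\ref{Two}) give
\begin{equation}\label{Stalks}
(\cO_A)_x\simeq A_x,\qquad\qquad\pi_k\cO_A\cong\widetilde{\pi_kA}.
\end{equation}
Thus $\Sp A\in\LRS$, and there is a canonical map $\varepsilon:A\to\Gamma\Sp A$. For example,
$\Sp\,C^\infty(\R^n)$ is $\R^n$ with its sheaf of smooth functions.

\begin{proposition}\label{Adjunction}
For all $A\in s\mathcal L$ and $\cY\in\LRS$, the map
\[\Map(\cY,\Sp A)\longrightarrow\Map(A,\Gamma\cY),\qquad g\mapsto\Gamma(g)\circ\varepsilon,\]
is a weak equivalence.
\end{proposition}
\begin{proof}
A point of the target is a morphism $\alpha:\underline A\to\cO_Y$. By (\ref{Maps}), the
homotopy fibre over it is $\coprod_\phi E_\phi$, where $E_\phi$ is the space of extensions of
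$\alpha$ along $\underline A\to\phi^*\cO_A$. On stalks at $y$ the latter map is
$A\to A_{\phi(y)}$.

Let $\psi:Y\to Sp(\pi_0A)$ be the continuous map that sends $y$ to the composite
$\pi_0A\to(\pi_0\cO_Y)_y\to\R$. If $E_\phi$ is nonempty, then each $\psi(y)$ factors through the
local ring $(\pi_0A)_{\phi(y)}$, and so $\phi=\psi$. By the universal property of a pushout,
$E_\psi$ is the space of retractions of
\[\cO_Y\longrightarrow\cO_Y\sqcup^h_{\underline A}\psi^*\cO_A.\]
The elements of $S_{\psi(y)}$ are invertible in the local ring $(\pi_0\cO_Y)_y$. By Proposition
\ref{Key} this morphism is an equivalence on every stalk, hence an equivalence. Its space of
retractions is therefore contractible.
\end{proof}

By the Yoneda lemma, $\Sp$ is thus a functor $s\mathcal L^{op}\to\LRS$, and it turns homotopy
pushouts into homotopy pullbacks. (Homotopy pushouts do not leave $s\mathcal L$, since $\pi_0$
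preserves them.)

Let $\LRS_{ft}\subset\LRS$ be the full subcategory of those $\cX$ for which $(X,\pi_0\cO_X)$ is
a $C^\infty$-space. It contains every $\Sp A$, by (\ref{Stalks}) and part 1 of Proposition
\ref{Fine}. For $\cX\in\LRS_{ft}$, Propositions \ref{Spaces} and \ref{Fine} show that the sheaves
$\pi_k\cO_X$ are acyclic on all open sets. Proposition \ref{Descent} below then gives
\begin{equation}\label{Commute}
\pi_k\Gamma(U,\cO_X)\cong\Gamma(U,\pi_k\cO_X)\qquad\text{for all }k\geq0\text{ and all open }U.
\end{equation}

\begin{proposition}\label{Equivalence}
The functors $\Gamma$ and $\Sp$ are inverse equivalences between $\LRS_{ft}$ and
$s\mathcal G^{op}$.
\end{proposition}
\begin{proof}
Let $A\in s\mathcal L$. By (\ref{Stalks}) and (\ref{Commute}), $\varepsilon$ induces the maps
$\pi_kA\to\widehat{\pi_kA}$. So it is an equivalence exactly when $A$ is geometric.

Let $\cX\in\LRS_{ft}$ and $A=\Gamma\cX$. By (\ref{Commute}) we have
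$\pi_kA=\Gamma(X,\pi_k\cO_X)$, and in particular $A\in s\mathcal L$. Proposition
\ref{Adjunction} provides $u:\cX\to\Sp A$ with $\Gamma(u)\circ\varepsilon\simeq\mathrm{id}$. On
spaces and on homotopy sheaves, $u$ is given by the canonical maps
\[X\to Sp(\pi_0A),\qquad\qquad\widetilde{\Gamma(X,\pi_k\cO_X)}\to\pi_k\cO_X.\]
These are isomorphisms by Proposition \ref{Spaces}, so $u$ is an equivalence. Then
$\varepsilon$ is an equivalence too, and $A$ is geometric.

Thus Proposition \ref{Adjunction} restricts to an adjunction between $\LRS_{ft}$ and
$s\mathcal G^{op}$, whose unit and counit are equivalences.
\end{proof}

It remains to supply the general fact behind (\ref{Commute}). Its proof is independent of
everything above.

\begin{proposition}\label{Descent}
Let $\cO\in\Shv(X)$, and suppose that $H^p(U,\pi_k\cO)=0$ for all $p>0$, $k\geq0$ and all open
$U$. Then each map $\pi_k\Gamma(U,\cO)\to\Gamma(U,\pi_k\cO)$ is bijective.
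\end{proposition}
\begin{proof}
Addition makes $\cO$ a homotopy sheaf of infinite loop spaces. So its Postnikov tower starts
with $\cO_{\leq0}=\pi_0\cO$ and consists of fibre sequences
\[\cO_{\leq n}\longrightarrow\cO_{\leq n-1}\longrightarrow K(\pi_n\cO,n+1).\]
For an abelian sheaf $F$ one has $\pi_i\Gamma(U,K(F,m))=H^{m-i}(U,F)$ (\cite{Br73};
\cite{Lu09}, section 7.2.2). By hypothesis, the sections of the third term over $U$ therefore
have a single homotopy group, $\Gamma(U,\pi_n\cO)$ in degree $n+1$. By induction on $n$, the
long exact sequence shows that $\pi_k\Gamma(U,\cO_{\leq n})$ is $\Gamma(U,\pi_k\cO)$ for
$k\leq n$, and zero for $k>n$.

These towers of groups are eventually constant, so $\lim^1$ vanishes, and
$\cO':=\mathrm{holim}\,\cO_{\leq n}$ satisfies $\pi_k\Gamma(U,\cO')=\Gamma(U,\pi_k\cO)$ for all
$U$. Hence $\cO\to\cO'$ is an isomorphism on the sheaves $\pi_k$. It is then an equivalence,
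and the claim follows.
\end{proof}


\section{Spivak's derived manifolds}\label{Manifolds}

An \underline{affine derived manifold} is a homotopy limit in $\LRS$ of a diagram
\begin{equation}\label{Zero}
\R^m\overset{f}{\longrightarrow}\R^n\overset{0}{\longleftarrow}\R^0
\end{equation}
with $f$ smooth. A \underline{derived manifold} is an object $\cX\in\LRS$ covered by open sets
$U$ such that $\cX|_U:=(U,\cO_X|_U)$ is an affine derived manifold \cite{Sp10}. It is
\underline{of finite type} if $\Gamma(X,\pi_0\cO_X)$ is finitely generated.\footnote{In
\cite{BN11} the condition is phrased in two ways: $\pi_0\cO_X$ is a sheaf of finitely generated
rings, or the classical part embeds in some $\R^N$. The first implies ours. Ours implies the
second, by Proposition \ref{Spaces} and the first sentence of the proof of Theorem \ref{Main}.
Given an embedding, a partition of unity shows that each $\Gamma(U,\pi_0\cO_X)$ is a quotient
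of $C^\infty(V)$ for some open $V\subseteq\R^N$, and $C^\infty(V)$ is finitely generated. So
the three conditions agree.} No bound on $m$ or $n$ over the cover is assumed.

The homotopy limit of (\ref{Zero}) in $s\mathcal L^{op}$ is
\[K_f:=C^\infty(\R^m)\sqcup^h_{C^\infty(\R^n)}\R,\qquad
\pi_0K_f=C^\infty(\R^m)/(f_1,\ldots,f_n).\]

\begin{proposition}\label{Models}
The homotopy limit of (\ref{Zero}) in $\LRS$ is $\Sp K_f$, and $K_f$ is geometric.
\end{proposition}
\begin{proof}
The first assertion holds because $\Sp$ turns homotopy pushouts into homotopy pullbacks. For
the second, put $P=C^\infty(\R^m)$ and $Q=C^\infty(\R^n)$. The rings $P$, $Q$ and $\R$ are free,
hence cofibrant, so $K_f$ is represented by the double mapping cylinder
\[K=P\sqcup_Q(Q\otimes\Delta[1])\sqcup_Q\R.\]
In degree $k$ the middle term is a coproduct of $k+2$ copies of $Q$, two of which are absorbed
by the pushouts. So $K$ is a simplicial $P$-algebra with $K_k=C^\infty(\R^m\times\R^{kn})$.

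The $P$-module $K_k$ consists of the global sections of the sheaf
$V\mapsto C^\infty(V\times\R^{kn})$ on $\R^m$, so it is complete by Proposition \ref{Spaces}.
Since $M\mapsto\widehat M$ is exact, the homology modules $\pi_kK$ of the Moore complex are
complete as well. As noted in the proof of Proposition \ref{Fine}, completeness is the same
over $P$ as over its quotient $\pi_0K$.
\end{proof}

We say that $A\in s\mathcal G$ is \underline{locally a homotopy limit} of (\ref{Zero}) if its
spectrum is covered by open sets $U$ such that $\Gamma(U,\cO_A)\simeq K_f$, for some $f$
depending on $U$. The proof below shows that it is equivalent to ask for
$(\Sp A)|_U\simeq\Sp K_f$.

\begin{theorem}[Borisov--Noel]\label{Main}
Global sections give a weak equivalence from the simplicial category of Spivak's derived
manifolds of finite type to the full subcategory of $s\mathcal G^{op}$ on the objects that are
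locally homotopy limits, formed in $s\mathcal L^{op}$, of diagrams (\ref{Zero}).
\end{theorem}
\begin{proof}
By Proposition \ref{Models} and (\ref{Stalks}), the classical part $(X,\pi_0\cO_X)$ of a derived
manifold is locally of the form $(Sp(R),\widetilde R)$ with $R$ finitely generated, so it has
bump functions. Hence the derived manifolds of finite type are exactly the objects of
$\LRS_{ft}$ that are locally of the form $\Sp K_f$. By Proposition \ref{Equivalence}, it now
suffices to show that for $\cX\in\LRS_{ft}$ and $U\subseteq X$ open
\[\cX|_U\simeq\Sp K_f\quad\Longleftrightarrow\quad\Gamma(U,\cO_X)\simeq K_f.\]
The left side implies the right because $K_f$ is geometric. Assume the right side. Then
$\Gamma(U,\pi_0\cO_X)\cong\pi_0K_f$ by (\ref{Commute}), and this ring is finitely generated. As
$U$ inherits bump functions, $\cX|_U$ lies in $\LRS_{ft}$. Proposition \ref{Equivalence} gives
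$\cX|_U\simeq\Sp\,\Gamma(U,\cO_X)\simeq\Sp K_f$.
\end{proof}


\begin{thebibliography}{MR91}

\bibitem[Ba02]{Ba02} B.~Badzioch. {\it Algebraic theories in homotopy theory.} Ann. of Math.
155 (2002), 895--913.

\bibitem[Be06]{Be06} J.~Bergner. {\it Rigidification of algebras over multi-sorted theories.}
Algebr. Geom. Topol. 6 (2006), 1925--1955.

\bibitem[Bo12]{Bo12} D.~Borisov. {\it Derived manifolds and Kuranishi models.}
arXiv:1212.1153.

\bibitem[BN11]{BN11} D.~Borisov, J.~Noel. {\it Simplicial approach to derived differential
manifolds.} arXiv:1112.0033.

\bibitem[Br73]{Br73} K.~S.~Brown. {\it Abstract homotopy theory and generalized sheaf
cohomology.} Trans. Amer. Math. Soc. 186 (1973), 419--458.

\bibitem[CS19]{CS19} D.~Carchedi, P.~Steffens. {\it On the universal property of derived
manifolds.} arXiv:1905.06195.

\bibitem[Du81]{Du81} E.~Dubuc. {\it $C^\infty$-schemes.} Amer. J. Math. 103 (1981), 683--690.

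\bibitem[Jo19]{Jo19} D.~Joyce. {\it Algebraic geometry over $C^\infty$-rings.} Mem. Amer. Math.
Soc. 260 (2019); arXiv:1001.0023.

\bibitem[Lu09]{Lu09} J.~Lurie. {\it Higher topos theory.} Princeton University Press, 2009.

\bibitem[MR91]{MR91} I.~Moerdijk, G.~E.~Reyes. {\it Models for smooth infinitesimal analysis.}
Springer, 1991.

\bibitem[Nu18]{Nu18} J.~Nuiten. {\it Lie algebroids in derived differential topology.} Thesis,
Universiteit Utrecht, 2018.

\bibitem[Qu67]{Qu67} D.~Quillen. {\it Homotopical algebra.} Lecture Notes in Math. 43,
Springer, 1967.

\bibitem[Sp10]{Sp10} D.~Spivak. {\it Derived smooth manifolds.} Duke Math. J. 153 (2010),
55--128.

\bibitem[St23]{St23} P.~Steffens. {\it Derived $C^\infty$-geometry I: foundations.}
arXiv:2304.08671.

\end{thebibliography}

\end{document}
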